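# Optimal Online Multiselection in Static and Dynamic Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *online multiselection* problem, rank queries on $n$ unsorted keys arrive one at a time. We give a deterministic algorithm that answers them with $\mathcal B+O(n)$ comparisons and in optimal time, where $\mathcal B$ is the information-theoretic lower bound. The previous deterministic bound was $\mathcal B+o(\mathcal B)+O(n)$, both offline [Kaligosi et al., ICALP 2005] and online [Barbay et al., 2012].

We then allow arbitrary insertions, deletions and searches. Every operation costs its information content plus $O(1)$ comparisons, amortized. This gives the bounds of lazy search trees [Sandlund and Wild, FOCS 2020; Sandlund and Zhang, SODA 2022] with leading constant exactly one.

## 1 Introduction

The *multiselection* problem is to find the keys of ranks $r_1<\dots<r_q$ among $n$ unsorted keys. Put $r_0=0$, $r_{q+1}=n+1$ and $\Delta_i=r_{i+1}-r_i-1$. A correct algorithm must learn between which two answers each remaining key lies. It therefore needs at least
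$$\mathcal B=\log n!-\sum_{i=0}^{q}\log \Delta_i!$$
comparisons in the worst case. An upper bound must contain a further linear term, since finding the minimum has $\mathcal B=\log n$ and takes $n-1$ comparisons.

Dobkin and Munro [DM81] achieved $O(\mathcal B+n)$ comparisons. Kaligosi, Mehlhorn, Munro and Sanders [KMMS05] gave a randomized algorithm with $\mathcal B+O(n)$ expected comparisons and a deterministic one with $\mathcal B+o(\mathcal B)+O(n)$. Barbay, Gupta, Rao and Sorenson [BGRS12] matched both bounds when the queries arrive online. They also handled updates, at $O(\log n)$ extra comparisons each, provided that every insertion directly follows a search for the same key.

These papers leave open whether a deterministic algorithm can avoid the $o(\mathcal B)$ term. Cardinal et al. [CFJJM10] ask the analogous question for partial order production. The difficulty is that deterministic partitioning costs a constant factor more than the information it yields. The known algorithms dilute this loss by keeping long sorted runs, but the work spent inside a run is wasted if no later query divides it.

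For dynamic sets, the *lazy search trees* of Sandlund and Wild [SW20] dropped the restriction on insertions. Sandlund and Zhang [SZ22] improved their total cost to $O(\mathcal B+n)$. Both results lose a constant factor in the number of comparisons.

### 1.1 Our Results

For a static set, we give a deterministic online algorithm that uses $\mathcal B+O(n)$ comparisons and $O(\mathcal B+n+q)$ time (Theorem 1). Thus neither random bits nor advance knowledge of the queries can save more than $O(1)$ comparisons per key.

For a dynamic set, we support any sequence of operations with $\mathcal B+O(N)$ comparisons (Theorem 3). Here $N$ counts insertions and searches, and $\mathcal B$ is the information content of the sequence in the gap model of [SW20].

Both results rest on a new partitioning procedure that keeps no sorted runs (Theorem 2). It splits sets repeatedly at good pivots, and it loses only $O(1)$ comparisons per key over *all* levels of the recursion together.

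The constants in the linear terms are very large. In the dynamic setting we bound comparisons only.

### 1.2 Preliminaries

Logarithms are binary, and $0\log 0=0$. Keys are distinct; ties can be broken by arrival time. We use four known results.

- A key of given rank among $s$ keys can be found, and the others partitioned around it, in linear time with at most $c_0s$ comparisons, for a constant integer $c_0$ [BFPRT73].
- If the intervals between sorted separators have positive weights $w_i$, a key in interval $i$ can be located with at most $\log(\sum_j w_j/w_i)+2$ comparisons [GM59].
- The $k$ smallest keys of a binary heap can be found with $O(k)$ comparisons [Fre93].
- A Fibonacci heap of size $h$ supports insert and find-min in $O(1)$, and delete-min in $O(\log h)$, amortized comparisons [FT87].

## 2 A Simple Online Algorithm

The outer algorithm is the lazy quicksort of [BGRS12], which goes back to deferred data structuring [KMR88].

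*Cells.* A *cell* is a set of keys. We may create an empty cell, *add* a key to a cell, *discard* a cell, or *split* a nonempty cell. Splitting a cell of $m$ keys removes a *pivot*, chosen by the splitting procedure. It replaces the cell by two children, holding the $a$ smaller and the $b$ larger keys. The split is *balanced* if $a+1,b+1\ge m/4$. Its *information* is
$$m\log m-a\log a-b\log b .$$
All our splits will be balanced.

*Preprocessing.* Add all $n$ keys to one cell.

*Selection.* Cells and pivots alternate in key order, and the sizes of the cells are known. To answer $\mathit{select}(r)$, repeatedly split the cell holding rank $r$ until a pivot has that rank. We call this *pursuing* the rank.

### 2.1 Terminology

**Cuts and gaps.** The answer to a query is a *cut*, and we no longer call it a pivot. The cuts divide the other keys into *gaps*, of sizes $\Delta_i$.

**Sizes.** Let $\mathrm{size}(x)$ be the size of the cell containing $x$, or $1$ if $x$ is a pivot or a cut. Define
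$$\Psi=-\sum_x\log \mathrm{size}(x).$$
A split increases $\Psi$ by exactly its information.

## 3 A Lemma on Gap Entropy

We first show that the extra pivots inside the gaps carry only $O(n)$ information. This is essentially the entropy lemma of [BGRS12], in a form that will also serve the dynamic case.

Consider an increasing sequence $C_1,p_1,\dots,p_{k-1},C_k$ of cells and pivots. Let $P_i=\sum_{j<i}(|C_j|+1)$, which for $i\le k$ is the number of keys before $C_i$. The sequence is a *left spine* if
$$|C_i|+1\ge P_i/8\qquad\text{for all } i. \tag{1}$$
A *right spine* is the mirror image.

Pursuing a rank in a cell leaves a left spine to the right of the answer. Indeed, each cell there is the right child of a split of some size $m$. It has at least $m/4-1$ keys, and at most $m$ keys lie between it and the answer. Symmetrically, a right spine is left on the other side.

**Lemma 1.** *In a spine, at most $1+\log_{9/8}(v/u)$ indices $i$ have $u\le P_{i+1}\le v$, for $1\le u\le v$. If the spine has at most $S$ keys, then $\sum_x\log(S/\mathrm{size}(x))=O(S)$, where the sum is over its keys.*

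*Proof.* Condition (1) gives $P_{i+1}\ge\frac98P_i$, which proves the first claim. It also gives $k=O(\log(S+1))$ and $|C_i|\le(8/9)^{k-i}(S+1)$. The pivots contribute $(k-1)\log S=O(S)$. Cell $C_i$ contributes $|C_i|\log(S/|C_i|)\le2\sqrt{|C_i|S}$, and these terms sum to $O(S)$. ∎

**Lemma 2.** *The splits made by the algorithm of Section 2 have total information at most $\mathcal B+O(n)$.*

*Proof.* Every gap is a left spine followed by a right spine, and one of the two may be missing. To see this inductively, consider a query inside a left spine. The new left gap is a prefix of that spine, followed by the right spine from the pursuit. In the new right gap, the surviving cells of the left spine have only lost predecessors, so (1) still holds. The other cases are symmetric or immediate.

By Lemma 1, $\Psi\le-\sum_i\Delta_i\log\Delta_i+O(n)$. Initially $\Psi=-n\log n$. The claim follows from $n\log n=\log n!+O(n)$ and $\Delta\log\Delta\ge\log\Delta!$. ∎

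## 4 Optimal Online Multiselection

This section proves the following two theorems.

**Theorem 1 (Optimal Online Multiselection).** *A deterministic algorithm answers any sequence of $q$ online selection queries on $n$ keys with $\mathcal B+O(n)$ comparisons in the worst case, in $O(\mathcal B+n+q)$ time on a word RAM.*

**Theorem 2 (Splitting).** *Cells can be implemented deterministically so that every split is balanced, and any sequence of cell operations with $E$ additions uses at most $I+O(E)$ comparisons. Here $I$ is the total information of the splits.*

The comparison bound of Theorem 1 follows from Theorem 2 and Lemma 2.

The idea behind Theorem 2 is as follows. Each key carries a range of possible positions and a *level*, which records the comparisons paid for it. We maintain a Kraft-type inequality: at every position, the sum of $2^{\text{level}}$ over the ranges containing that position stays bounded.

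To preserve it, we compare keys that have equal ranges against a moving pointer. Whatever the answers are, the comparisons pair up so that one key of each pair goes left and the other goes right. The two new ranges overlap in one place, which would double the sum there. We offset the overlap by letting a key continue its search and allowing it to stop only just after it changes direction. The stops in turn limit the work that no query will need.

The pointer follows the up-and-down rule of Dixon and Mood [DiM48], and the pairing is in the spirit of rotor walks [CS06]. The inequality is related to the use of graph entropy in sorting by Kahn and Kim [KK95].

### 4.1 Algorithm Description

Fix a large constant $m_0$. To split a cell of fewer than $m_0$ keys, sort it, discard it, and add the keys on the two sides of its median to two new cells. Every split removes a key, so there are at most $E$ splits. This rule therefore costs $O(E)$ comparisons and $O(E)$ extra additions.

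For the rest of the section, a split has size $m\ge m_0$. The constants hidden in Lemmas 3–6 do not depend on $m_0$.

*Ladders.* Some keys $p_1<\dots<p_{k-1}$ of a cell, its *rungs*, are kept sorted. They divide the key space into *slots* $1,\dots,k$, with $p_r$ between slots $r$ and $r+1$. Every other key has a *range* $[i,j]$ of slots and is known to lie in one of them. The key is *confined* if $i=j$, and it *straddles* $p_r$ if $i\le r<j$.

*Levels.* Each key has an integer level $\lambda(x)$. Each cell $C$ has a real *base* $\beta$ and a *mass* $M=|C|2^\beta$. A new cell has base $0$ and no rungs. An added key receives the full range and level $\lfloor\beta\rfloor$.

A child of size $a$ inherits its rungs, ranges and levels, and it receives base $\beta+\log(m/a)$. It thus starts with the mass of its parent. Neither mass nor base ever decreases from a cell to its descendants.

A split of a cell with size $m$ and base $\beta$ uses the parameters
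$$s=2\lceil m^{0.9}\rceil+1,\qquad \tau=\lceil\beta\rceil+6,\qquad T=\lceil\beta\rceil+\Big\lfloor\frac{\log m}{20}\Big\rfloor,\qquad\kappa=3(4+c_0).$$
We take $m_0$ large enough that $s\le m/64$ and $\tau<T-3$.

*Dividing a slot.* Take $s$ keys confined to the slot and partition them around their median, which becomes a rung. The other $s-1$ keys become confined to the two new slots. Every other range that contained the old slot now contains both new ones.

*Pushing a key.* A key being pushed has a *heading*, initially left. Its *state* is the triple (range, level, heading). Each state with range $[i,j]$ has a *pointer* $r\in\{i,\dots,j-1\}$ and a *counter*. Pointers are reset arbitrarily, and counters to zero, at the start of a split and after each division. Each slot has a *queue*, which is empty at the start of the split.

To push an unconfined key $x$, repeat the following steps until the push ends.

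1. Let $r$ be the pointer of the state of $x$, and compare $x$ with $p_r$.
   - If $x<p_r$, the range of $x$ becomes $[i,r]$ and its heading becomes left. The pointer of the old state moves to $r-1$ if $r>i$.
   - Otherwise the range becomes $[r+1,j]$ and the heading becomes right. The pointer of the old state moves to $r+1$ if $r+1<j$.
2. If $x$ is now confined, it *falls*. Lower its level by $3$, put it in the queue of its slot, and end the push. If that queue now holds $s$ keys, divide the slot with them.
3. Otherwise raise the level of $x$ by $1$. If its heading changed, the comparison is a *turn*, and we increment the counter of the new state. If this makes the counter a multiple of $8$, then $x$ *stops* and the push ends.
4. If $x$ did not stop and has level $T$, it *overflows*. Lower its level by $3$ and end the push.

The *level of a comparison* in a push is the level of the key just before that comparison.

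*Splitting a cell.*

- **Phase 0.** Divide, once, each slot to which at least $m/16$ keys are confined.
- **Phase 1.** While some unconfined key has level below $\tau$, push it. Then let $L_r$ count the rungs before $p_r$ together with the keys whose ranges end at or before slot $r$. The pivot $p$ is the first rung with $L_r\ge m/4$.
- **Phase 2.** While some key of level below $T-3$ straddles $p$, push it.
- **Phase 3.** Raise by $\kappa$ the level of each key that fell during this split and is now confined. Then compare each key that still straddles $p$ directly with $p$, trim its range, and form the children.

A key raised in Phase 3 has not been pushed since its last fall. It is either in the queue of its slot or was placed in the slot by the division that created it. Hence fewer than $2s$ keys are raised in any one slot.

### 4.2 The Load of a Slot

**Lemma 3.** *A cell of size $m\ge1$ has $O(m^{0.1})$ slots at all times.*

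*Proof.* Fix $t$, and consider the present slots that were created by splits with size in $[2^t,2^{t+1})$. Each of them contains at least $2^{0.9t}$ keys for as long as it exists. All of them were present during the last such split, and all are present now. So there are at most $\min(2^{t+1},m)/2^{0.9t}$ of them. Sum over $t$. ∎

It follows that a split makes $O(m^{0.1})$ divisions and $O(m)$ falls. Between divisions, every comparison in a push shrinks a range, so the split terminates.

*Pairs.* Fix a state with range $[i,j]$ and a period between resets. Each comparison that is not a fall moves the pointer across a slot $c$ with $i<c<j$. A leftward crossing gives the key the range $[i,c]$, and a rightward crossing gives it $[c,j]$.

The crossings of $c$ alternate in direction. We pair the first with the second, the third with the fourth, and so on. Every pair contains exactly one turn. A split has $O(m^{0.1})$ periods and $O(m^{0.2})$ states per level in each period. Hence at any moment it has $O(m^{0.4})$ unpaired crossings per level.

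*Precursors.* Let $g$ be a slot of a cell. At each earlier moment, in that cell or in an ancestor, there is a unique slot from which $g$ descends by divisions. We call it the *precursor* of $g$. A comparison in a push *meets* $g$ if the range of the key contained the precursor just before the comparison.

The next two lemmas are proved together by induction on time. Lemma 4 uses Lemma 5 only for completed splits.

**Lemma 4 (Load).** *Consider a slot $g$ of a cell of mass $M$, at a moment when no push is in progress. For an integer $\ell$, let $H_\ell$ count the comparisons of level at least $\ell$ that have met $g$. Then*
$$\sum_{x:\ g\text{ in the range of }x}2^{\lambda(x)}\;+\;2^{\ell-3}H_\ell\;\le\;3M .$$

*Proof.* Write $g$ also for its precursors, and put $\varphi(\lambda)=2^\lambda+\min(2^\lambda,2^\ell)$. Give each key a coefficient $w(x)$:

- $0$ if $x$ is a rung or its range does not contain $g$;
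- $1/4$ if $x$ is being pushed and $g$ is the end slot of its range on the side of its heading;
- $3/8$ if $x$ is being pushed and $g$ is the other end slot;
- $1$ otherwise.

We follow $V=\sum_x w(x)\varphi(\lambda(x))$ from the creation of the oldest ancestor. It suffices to show that $V+2^{\ell-3}H_\ell\le3M$.

*Additions.* An addition raises $V$ by at most $2\cdot2^\beta$, which is twice the increase in mass. Additions contribute at most $2M$ in total.

*Harmless events.* Starting a push, dividing a slot, trimming a range and forming the children do not raise $V$. Neither does an overflow, because $\varphi(T-3)\le2^{T-2}\le\varphi(T)/4$.

*Falls.* Suppose a fall of level $\lambda$ meets $g$. The key's term changes from at least $\varphi(\lambda)/4$ to at most $\varphi(\lambda-3)\le2^{\lambda-2}$. So $V$ does not rise, and it drops by at least $2^{\ell-2}$ if $\lambda\ge\ell$. Other falls do not affect $V$.

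*Stops.* A stop at level $\lambda$ raises $V$ only if $g$ is an end slot of the range, and then by at most $\varphi(\lambda)$. At most one in eight turns into any state is a stop. We may therefore ignore stops if we charge every turn an extra coefficient of $1/8$ on the two end slots of its new range.

*Pairs.* Consider a pair of level $\lambda$ that crosses $c$, from a state with range $[i,j]$. By symmetry, let the heading be left. Including the charge for the turn, the coefficients are as follows.

| | $g=i$ | $i<g<c$ | $g=c$ | $c<g<j$ | $g=j$ |
|---|---|---|---|---|---|
| each key before | $1/4$ | $1$ | $1$ | $1$ | $3/8$ |
| key sent to $[i,c]$ | $1/4$ | $1$ | $3/8$ | $0$ | $0$ |
| key sent to $[c,j]$ | $0$ | $0$ | $1/2$ | $1$ | $3/8$ |

In every column, the two new coefficients sum to at most the old coefficient $w$. So the pair changes $V$ by at most $w(\varphi(\lambda+1)-2\varphi(\lambda))$. This is $0$ for $\lambda<\ell$ and $-w2^\ell$ for $\lambda\ge\ell$. If the pair meets $g$, then $w\ge1/4$, and the drop pays for its contribution to $2^{\ell-3}H_\ell$.

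*Errors.* An unpaired crossing of level $\lambda<T$ adds $O(2^\lambda)$ to $V+2^{\ell-3}H_\ell$. Over one split, these add $O(m^{0.4}2^T)$. The raises in Phase 3 add $O(s2^T)$. A split $u$ of size $m_u$, base $\beta_u$ and mass $M_u$ therefore contributes
$$O(M_u\,m_u^{-1/20})=O(M_u^{19/20}\,2^{\beta_u/20}).$$
Along the chain of ancestors, $M_u$ does not decrease. By Lemma 5, $\beta_u$ grows by at least $\log(4/3)$ with each split. The contributions are thus dominated by the last one and sum to $O(Mm_0^{-1/20})$. This is at most $M$ when $m_0$ is large. ∎

### 4.3 Pivot Finding and Partitioning

**Lemma 5.** *The pivot $p$ exists, and $m/4\le a,b\le3m/4$.*

*Proof.* Consider a slot at the end of Phase 1. Unconfined keys have level at least $\tau$, so by Lemma 4 at most $3M/2^\tau\le3m/64$ of their ranges contain the slot. At most $m/16$ keys were confined to the slot after Phase 0 or at its creation, and fewer than $s$ have fallen into it since. So each slot lies in at most $m/8$ ranges. In particular, there is at least one rung.

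It follows that $L_1\le m/8$, that $L_{r+1}\le L_r+m/8+1$, and that the last rung has $L_r\ge7m/8-1$. Hence the chosen rung exists and has $L_r\le3m/8+1$. At most $m/8$ keys straddle it, so $m/4\le a\le m/2+1$. The bounds on $b=m-1-a$ follow. ∎

**Lemma 6.** *Let $\varepsilon=1/250$. The number of comparisons in a split is at most the net increase in the sum of the levels, plus $O(m^{1-\varepsilon})$.*

*Proof.* A comparison in a push is paid for by one level, unless it is a fall. A fall leaves a deficit of $4$.

Suppose Phases 1 and 2 make $D$ divisions and leave $Q$ keys in queues. Then there are $sD+Q$ falls. The deficit from the falls and these divisions is at most $(4+c_0)sD+4Q$.

The divisions create $2D$ slots, of which at least $D$ survive. In each survivor, the division placed $(s-1)/2\ge s/3$ keys that fell during this split and are still confined. Phase 3 raises these keys, and the $Q$ queued keys, by $\kappa$ each. This covers the deficit.

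Phase 0 costs $O(s)$. The keys compared directly with $p$ have level at least $T-3$, so by Lemma 4 they number $O(M/2^T)=O(m^{19/20})$. It remains to count the overflows, each of which loses three levels.

Let $N_\lambda$ be the number of comparisons of level $\lambda$ in the pushes of this split. Between two comparisons of level $\tau$ a key must fall, so $N_\tau=O(m)$. For $\tau\le\lambda<T-1$, a comparison of level $\lambda+1$ is of one of two kinds.

- It begins a push. That push is in Phase 2, so the comparison meets the slot just left of $p$. By Lemma 4 there are $O(M/2^\lambda)=O(m2^{\tau-\lambda})$ such comparisons.
- It follows a crossing of level $\lambda$ that was not a stop. Half of the paired crossings are turns. One eighth of the turns are stops, up to one per state and period. So there are at most $\frac{15}{16}N_\lambda+O(m^{0.4})$ such comparisons.

Solving this recurrence gives
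$$N_{T-1}=O\big(m(15/16)^{T-\tau}+m^{0.4}\big)=O(m^{1-\varepsilon}),$$
since $\frac1{20}\log\frac{16}{15}>\varepsilon$. Every overflow follows a comparison of level $T-1$. ∎

### 4.4 Bounding the Levels

Call a cell *final* if it is never split, that is, if it is discarded or is present at the end. The sizes of the final cells sum to at most $E$.

The quantity $\sum_C|C|^{1-\varepsilon}$, taken over present and discarded cells, is at most $E$. Additions do not decrease it. By Lemma 5, a split increases it by $\Omega(m^{1-\varepsilon})$. Hence
$$\sum_{\text{splits}}m^{1-\varepsilon}=O(E). \tag{2}$$

**Lemma 7.** *If $\beta_R$ denotes the base of $R$, then $\sum_{R\text{ final}}\sum_{x\in R}(\lambda(x)-\beta_R)\le O(E)$.*

*Proof.* Fix a final cell $R$ and put $\ell=\lceil\beta_R\rceil+9$. Call a comparison *high* if it has level at least $\ell$ and is made by a push in an ancestor of $R$.

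A key is added with level at most $\ell$. Each of its comparisons raises its level by at most $\kappa$, counting any raise in Phase 3 that follows. So $\lambda(x)\le\ell+\kappa+\kappa h_x$, where $h_x$ counts the high comparisons of $x$. It suffices to count the high comparisons of the keys of $R$.

Let $g^-$ and $g^+$ be the first and last slots of $R$. Call a range *inner* if it lies strictly between their precursors. A key with an inner range keeps an inner range, unless it becomes a rung. It never straddles a later pivot, and it ends in $R$.

Conversely, every comparison in a push of a key of $R$ either meets $g^-$ or $g^+$, or is made with an inner range. Since $R$ has mass $|R|2^{\beta_R}$, Lemma 4 shows that at most $|R|$ high comparisons meet $g^-$ or $g^+$.

Now consider the high comparisons with inner ranges. Suppose that one of them is a fall, or that a key stops in a state with an inner range and level above $\ell$. The key then has level at least $\ell-3$, which is at least the threshold $\tau$ of every ancestor of $R$. So it is never pushed again in Phase 1. Its range is inner, so it is never pushed again in Phase 2. There are therefore at most $|R|$ such falls and stops in total.

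Each pair of high comparisons with an inner range contains a turn into one of these states. Hence the high comparisons with inner ranges number at most $16|R|+O(U_R)$. Here $U_R$ counts the unpaired crossings, and the states in each period, that have an inner range and level at least $\ell$.

A range is inner for at most one final cell, and the relevant levels lie between $\tau$ and $T$. Thus
$$\sum_RU_R=\sum_{\text{splits}}O(m^{0.4}\log m),$$
which is $O(E)$ by (2). ∎

*Proof of Theorem 2.* Let $\Phi$ be the sum of $\lambda(x)-\beta$ over the keys of all present and discarded cells, where $\beta$ is the base of the key's cell. An addition lowers $\Phi$ by less than $1$. A split changes $\Phi$ by the net increase in levels, minus
$$a\log\frac ma+b\log\frac mb+(\lambda(p)-\beta). \tag{3}$$

A level set during a split $u$ is at most $T_u+\kappa\le\log M_u+\kappa$, and a level set by an addition is at most the base. Masses and bases do not decrease, so $\lambda(p)\le\beta+\log m+\kappa$. Hence (3) is at most the information of the split plus $\kappa$.

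By Lemma 6 and (2), the number of comparisons is at most $I+O(E)$ plus the final value of $\Phi$. Lemma 7 bounds that value by $O(E)$. ∎

*Proof of Theorem 1.* Only the time bound remains. Store each range by its bounding rungs, and renumber the rungs after each division. Keep a list of the confined keys of each slot and a work list of keys to push.

Pointers and counters are kept in one table with time stamps, so resets take constant time. A key falls $O(m^{0.1})$ times per split, so all levels have absolute value $O(n^{0.1})$. The table therefore has $O(n^{0.3})$ entries.

A split then takes $O(m)$ time plus $O(1)$ per comparison. Within this time it also updates an array that maps each rank to its cell or pivot. A balanced split with $m\ge2$ has information $\Omega(m)$, so the total time is $O(\mathcal B+n+q)$. ∎

## 5 Optimal Online Dynamic Multiselection

We now start from an empty set and support four operations:

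- $\mathit{insert}(x)$;
- $\mathit{select}(r)$;
- $\mathit{delete}(r)$, which selects the key of rank $r$ and removes it;
- $\mathit{search}(y)$, which returns the number of stored keys below $y$.

### 5.1 Preliminaries

We use the gap model of [SW20]. Every selected, deleted or searched key becomes a cut. A cut that is not a stored key is forgotten as soon as one of its two adjacent gaps is empty. With $n$ keys stored, there are therefore at most $2n$ cuts.

The *information* of an operation is defined below. Here $n$ is the number of stored keys and $\Delta$ is the size of the affected gap, both taken before the operation. A query divides that gap into gaps of sizes $a$ and $b$.

| Operation | Information |
|---|---|
| insert | $\log\frac{n+1}{\Delta+1}$ |
| select, delete | $\log\frac{\Delta!}{a!\,b!}$, or $0$ if the key is already a cut |
| search | $\log(n+1)+\log\frac{\Delta!}{a!\,b!}$ |

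Let $\mathcal B$ be the total information. If $\Delta_i$ are the final gap sizes, the sum telescopes to
$$\mathcal B=\sum_{\text{insertions, searches}}\log(n+1)-\sum_i\log\Delta_i!\,. \tag{4}$$

**Theorem 3 (Optimal Online Dynamic Multiselection).** *A deterministic online data structure performs any sequence of operations with at most $\mathcal B+O(N)$ comparisons, where $N$ is the number of insertions and searches.*

For insertions and selections in any order, (4) is the bound of Section 1 for the final gaps. If the keys arrive in uniformly random order, $2^{-\mathcal B}$ is the probability of the final partition into cuts and gaps. Every structure that determines this partition, as the gap model requires, thus makes at least $\mathbb E[\mathcal B]$ comparisons on average.

If all queries delete the minimum or the maximum, there is always a single gap. The theorem then gives amortized costs of $O(1)$ for an insertion and $\log n+O(1)$ for a deletion.

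As in [SZ22], we keep some keys in heaps that support extraction in batches. We need the leading constant of the extraction cost to be one. The proof is in Appendix A.

**Lemma 8.** *There is a deterministic heap that supports insertion in $O(1)$ amortized comparisons, together with an operation $\mathit{extract}(p,d)$. This operation removes the keys below $p$, or only the $d$ smallest of them if there are more than $d$. Removing $k$ of $h$ keys costs $k\log(h/k)+O(k+1)$ amortized comparisons.*

### 5.2 Dynamic Online Multiselection

Let $K\ge2$ be a constant fixed below, and put $A=1+\lfloor\log_{9/8}(2K)\rfloor$.

Each gap is a sequence of *segments* separated by pivots: an optional *left zone*, at most $A$ *open cells*, and an optional *right zone*. A left zone consists of a left spine and a min-heap. The heap holds further keys from anywhere between the separators that enclose the zone. Right zones are symmetric. Initially there is one empty open cell.

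**Insertion.** Locate the key among all segments by [GM59], giving weight $t+1$ to a segment with $t$ keys. Add it to the open cell, or insert it into the heap of the zone.

**Queries.** The *target* is the requested rank or the search key. A selection finds its segment from the segment sizes, without comparisons. A search finds its cell by binary search among all cuts and pivots, including those inside spines.

To *pursue* a search key, repeatedly split its cell and compare the key with the new pivot, until its cell is empty. The key then becomes a cut between two empty cells. This leaves a spine on each side, as in Section 3.

If the target is already a cut, we return it. If it is a pivot between segments, we mark it as a cut. If it lies in an open cell, we pursue it, and the two resulting spines become zones with empty heaps.

Otherwise, by symmetry, the target lies in a left zone. Say the zone has $z$ keys, of which $h$ are in the heap. A *prefix* of the spine always ends with a cell. We first compute a number $d$, a prefix $W$, and a set $X$ of keys extracted from the heap.

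- *For a selection,* let $d$ be the rank of the target within the zone. Let $W$ be the shortest prefix with at least $d$ keys, or the whole spine if there is none. While the last cell of $W$ has more than $d$ keys, split it and update $W$. Then set $X=\mathit{extract}(p,d)$, where $p$ is the spine pivot after $W$, or $+\infty$ if there is none.
- *For a search for $y$,* set $X=\mathit{extract}(y,\infty)$. Let $W$ be the prefix ending with the cell of $y$. Let $d$ be $|X|$ plus the number of spine keys before that cell. While that cell has more than $d$ keys, split it, compare $y$ with the new pivot, and update $W$ and $d$.

A cell split here has size $m>d$ and at most $d$ predecessors. Its children have at most $2m$ predecessors, so (1) is preserved.

In both cases $|X|\le d\le z$ and $|W|\le2d$. The keys of the zone up to and including the target all lie in $W\cup X$, and there are at least $d$ of them. These keys will leave the zone.

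*Dense case: $|X|>d/K$.* Discard the cells of $W$. Partition $W\cup X$ around the target by linear-time selection, and make each side a new cell. The left cell is the new left gap. The right cell replaces $W$ at the front of the spine.

*Sparse case: $|X|\le d/K$.* Let $W'$ be the longest prefix of $W$ with fewer than $d/K$ keys, if there is one. Make $W'$ a new left zone, and insert into its heap the keys of $X$ below the pivot that follows $W'$. This zone has at most $2d/K$ keys, and the target lies beyond it.

The other cells of $W$ have $d/K+1\le P_{i+1}\le2d+1$, so by Lemma 1 there are at most $A$ of them. Locate each remaining key of $X$ among these cells and add it there. Then pursue the target, unless it is already a pivot.

The new left gap consists of the new left zone, the other cells of $W$ left of the target as open cells, and the right spine from the pursuit as a right zone. Everything to the right of the target stays in the old zone.

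In both cases the old zone still satisfies (1). The new cells at its front form a left spine. Each surviving old cell has not shrunk, has gained at most $|X|\le d$ predecessors, and has lost at least $d$. All gaps therefore keep the stated form.

Deleting a cut or dropping an empty gap needs no comparisons.

### 5.3 Proof of Theorem 3

Extend $\Psi$ by letting the size of a heap key be the total number of keys in its zone. The *excess* of an action is its number of comparisons minus the increase in $\Psi$. Note that putting one more key into a cell or zone of size $t$ lowers the terms of the other keys by at most $t\log(1+1/t)\le\log e$ in total.

*Splits.* By Theorem 2, all splits together have excess $O(E)$. Comparing search keys with new pivots adds at most one comparison per split, which is also $O(E)$.

*Insertions and searches.* The total weight of the segments is $O(n+1)$. An insertion into a segment of size $t$ therefore uses $\log\frac{n+1}{t+1}+O(1)$ comparisons. It lowers $\Psi$ by at most $\log(t+1)+\log e$. Its excess is thus at most $\log(n+1)+O(1)$. The same bound holds for the binary search that begins a search operation.

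*Extraction.* Let $k=|X|$. The zone shrinks from $z$ keys to at most $z-d$. The $h-k$ keys left in its heap therefore raise $\Psi$ by at least
$$(h-k)\frac dz\log e\;\ge\;\Big(\frac{hd}z-k\Big)\log e .$$
For $k>0$, the inequality $\ln t\le t$ gives
$$k\log\frac hk\;\le\;k\log\frac zd+\frac{hd}z\log e .$$
By Lemma 8, the extraction has excess at most $O(1)$, plus $\log(z/d)+c_1$ for each key of $X$. This does not yet count the change in the sizes of the keys of $X$ themselves. The constant $c_1$ is absolute, and we let it also cover one further comparison and one heap insertion. Now fix $K=2^{c_1+1}$.

*Keys that return to a heap.* The size of such a key drops from $z$ to at most $2d/K$. This raises $\Psi$ by at least $\log(z/d)+c_1$, so its total excess is at most zero.

*Keys that leave the heaps.* Every other key of $X$ gets size at most $3d$. In the sparse case, locating it takes $O(A)$ comparisons, so its total excess is $O(1)$.

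In the dense case there are $O(d)$ comparisons and $O(d)$ additions. By Lemma 1 with $S=3d$, the keys of $W$ lower $\Psi$ by $O(d)$. Since $d<Kk$, all of this is again $O(1)$ per key of $X$.

A key that has entered a cell, or has become a pivot or a cut, never returns to a heap. So these charges total $O(N)$, and $E=O(N)$. The remaining $O(1)$ per query is paid only when a new cut is made, which happens at most $N$ times.

*Summing up.* Since $\Psi$ starts at zero, the number of comparisons is at most
$$\sum_{\text{insertions, searches}}\log(n+1)+\Psi_{\rm final}+O(N).$$
A final gap of size $\Delta$ has $O(1)$ segments and separating pivots. Each of them contributes $O(\Delta)$ to $\sum_x\log(\Delta/\mathrm{size}(x))$. For spines this is Lemma 1. For heaps, open cells and pivots it follows from $t\log(\Delta/t)=O(\Delta)$. Hence
$$\Psi_{\rm final}\le-\sum_i\log\Delta_i!+O(N),$$
and (4) completes the proof. ∎

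## A Proof of Lemma 8

We use a binary heap with a small insertion buffer, as in [EKE14].

*Rebuilding.* To rebuild with $h_0$ keys, take a complete binary tree of height $H$, where $2(h_0+1)\le2^H<4(h_0+1)$. Put the keys in the first $h_0$ leaves and $+\infty$ everywhere else. Establish heap order bottom-up with $O(h_0+1)$ comparisons.

We rebuild after any operation that brings the number of keys inserted or removed since the last rebuild above $h_0/2$. This costs $O(1)$ per such key. It also ensures that $2^H=\Theta(h+1)$ at the start of every operation.

*Insertion.* New keys go into a Fibonacci heap, the *buffer*. When it holds $H^2$ keys, write them into the next $H^2$ unused leaves, which still contain $+\infty$. Restore heap order by sifting down at their ancestors, bottom-up. There are at most $H^2/2^j+2$ ancestors at height $j$, each costing $O(j)$. The total is $O(H^2)$, or $O(1)$ per key.

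*Extraction.* First find the set $Y$ that would be returned if the buffer were empty. Search the tree from the root for keys below $p$. If more than $d$ appear, abandon the search and use [Fre93]. Arrange $Y$ as a max-heap. All of this costs $O(|Y|+1)$.

Next, let $u$ be the minimum of the buffer. While $u<p$ and either $|Y|<d$ or $u<\max Y$, move $u$ into $Y$, and drop $\max Y$ from $Y$ if $|Y|>d$. The size of $Y$ never decreases. Buffer keys arrive in increasing order, so none of them is dropped. At the end, $Y$ is the required set of $k$ keys.

Each move costs $O(1+\log H+\log k)$. If $k\ge H^4$, the at most $H^2$ moves cost $O(H^3)=O(k)$ in total. Otherwise each move costs $O(1+\log H)$, which is at most $\log(h/k)+O(1)$ because $\log(h/k)\ge H-4\log H-O(1)$.

Finally, suppose $t$ keys of $Y$ are in the tree. They occupy a subtree containing the root. Refill their nodes bottom-up, each by repeatedly promoting the smaller child and writing $+\infty$ at the leaf reached.

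A node of depth $j$ needs at most $H-j$ comparisons, and there are at most $2^j$ nodes of depth $j$. The cost is therefore at most
$$t\log(2^H/t)+O(t)\le t\log(h/k)+O(k).$$
Adding the cost of the $k-t$ moves gives $k\log(h/k)+O(k+1)$. ∎
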